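\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=0.8in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newenvironment{claimproof}[1][\proofname]{\begin{proof}[#1]}{\end{proof}}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vomega}{\vec{\omega}}
\newcommand{\vchi}{\vec{\chi}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{upperagain}{Theorem \ref{thm:upper}}

\title{Crossing tournaments are quadratically $\vec{\chi}$-bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

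\begin{document}

\maketitle

\begin{abstract}
Crew, Fan, Koerts, Moore, and Spirkl (2026) proved that a crossing tournament with clique number $\omega$ has dichromatic number $O(\omega^4)$. How large can the dichromatic number actually be?

We answer this question asymptotically: the optimal $\vchi$-bounding function for crossing tournaments is $(\frac12+o(1))\omega^2$. More precisely, $\binom{\omega+1}{2}+O(\omega\log^2\omega)$ colours always suffice, and for every $\omega\geq 2$ there is a crossing tournament with clique number at most $\omega$ that needs more than $\binom{\omega+1}{2}$ colours.
\end{abstract}

\section{Introduction}

All graphs and tournaments in this paper are finite, and $[k]$ denotes $\{1,\dots,k\}$. The chromatic number and clique number of a graph $G$ are written $\chi(G)$ and $\omega(G)$. A \textbf{dicolouring} of a tournament $T$ is a colouring of its vertices with no monochromatic directed cycle, or equivalently with no monochromatic cyclic triangle. The least number of colours in a dicolouring is the \textbf{dichromatic number} $\vchi(T)$, introduced by Neumann-Lara \cite{neumann}.

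Each total ordering $\prec$ of $V(T)$ gives a \textbf{backedge graph} on $V(T)$, in which $u$ and $v$ with $u\prec v$ are adjacent exactly when $v\rightarrow u$ in $T$. Following Aboulker, Aubian, Charbit, and Lopes \cite{original}, the \textbf{clique number} $\vomega(T)$ is the least clique number of a backedge graph of $T$; see \cite{aubian} for the history of this parameter. A class of tournaments is \textbf{$\vchi$-bounded} if some function $f$ satisfies $\vchi(T)\leq f(\vomega(T))$ for all its members $T$, and then $f$ is a \textbf{$\vchi$-bounding function} for the class.

We study a class defined by intervals. An \textbf{interval system} $\cI$ is a finite set of closed intervals $I=[L(I),R(I)]\subseteq(0,1)$ whose $2|\cI|$ endpoints are distinct. The tournament $T_\cI$ has vertex set $\cI$, and for $L(I)<L(J)$ it has the arc $I\rightarrow J$ if $I$ and $J$ are disjoint, and the arc $J\rightarrow I$ otherwise. Thus ordering by left endpoints gives the interval graph of $\cI$ as a backedge graph. A \textbf{crossing tournament} is a tournament isomorphic to some $T_\cI$.

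Nguyen, Scott, and Seymour \cite{crossing} introduced crossing tournaments and showed that their clique number is unbounded. Aboulker et al.\ \cite{pod} proved that $\vchi(T)\leq\vomega(T)^m$ whenever the arc set of $T$ is a union of $m$ partial orders, but also that no fixed $m$ works for all crossing tournaments. A polynomial bound was then obtained by other means, and it is the best previous bound that we know of.

\begin{theorem}[Crew, Fan, Koerts, Moore, and Spirkl \cite{source}]\label{thm:old}
Every crossing tournament $T$ with $\vomega(T)=\omega$ satisfies $\vchi(T)\leq 15\omega^4+2\omega^3\log_2(\omega)+6\omega^3$.
\end{theorem}

The proof of Theorem \ref{thm:old} exploits a connection with circle graphs. Two intervals \textbf{overlap} if they intersect and neither contains the other, and the \textbf{circle graphs} are the graphs formed by the overlapping pairs of an interval system. Davies and McCarty \cite{mccarty} proved that circle graphs satisfy $\chi=O(\omega^2)$. Davies \cite{davies} improved this to $O(\omega\log\omega)$, matching a lower bound of Kostochka \cite{kostochka}. The circle graph of $\cI$ is the backedge graph of $T_\cI$ for the ordering by right endpoints, but other orderings can have much smaller cliques.

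Our main result replaces the quartic bound by a quadratic one.

\begin{theorem}\label{thm:upper}
Every crossing tournament $T$ with $\vomega(T)=\omega$ satisfies
$$\vchi(T)\leq\binom{\omega+1}{2}+88\,\omega\log_2^2(8\omega).$$
\end{theorem}

We have not optimized the constants in the error term; the bound is below that of Theorem \ref{thm:old} for all $\omega\geq6$. The main term cannot be improved. Let $F(\omega)$ be the largest dichromatic number of a crossing tournament with clique number at most $\omega$.

\begin{theorem}\label{thm:lower}
For every $\omega\geq2$, we have $F(\omega)\geq F(\omega-1)+\omega$ and $F(\omega)\geq\binom{\omega+1}{2}+2$.
\end{theorem}

Together, the two theorems determine the optimal $\vchi$-bounding function asymptotically.

\begin{cor}\label{cor:asymptotic}
We have $F(\omega)=\frac12\omega^2+O(\omega\log^2(2\omega))$.
\end{cor}

In particular, the $O(\omega\log\omega)$ bound for circle graphs does not carry over to crossing tournaments. Theorem \ref{thm:lower} also shows that $\binom{\omega+1}{2}$ is not the exact value of $F(\omega)$. We do not determine the order of the second term.

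We now outline the proof of Theorem \ref{thm:upper}. Fix an ordering $\prec$ whose backedge graph has clique number $w$. The argument in \cite{source} separates the backedges into three types and takes a product of colourings. We instead use induction on $w$, and aim to spend only about $w$ colours in each step. We cut $(0,1)$ into \textbf{cells} so that $\prec$ agrees with the order of right endpoints, except within a cell or between consecutive cells. After a few more cuts, the intervals inside each piece of a cell split into two sets with clique numbers at most $w-b$ and $b$, for some $1\leq b\leq w/2$. These sets are coloured by induction. The intervals that span a whole cell behave like the vertices of a circle graph, and we colour them first.

Two difficulties remain. First, a colour used on a long interval ending in a cell may be unusable throughout that cell. Colouring the long intervals with as few colours as possible could cost order $w\log w$ colours in a cell. We therefore use many more colours in total, about $w^2/2$, and arrange that only $w+O(\log^2\omega)$ of them end in any one cell. Second, long intervals starting in a cell also restrict the colours inside it. Paying for these at each step would spoil the leading constant, so we carry them through the induction as precoloured intervals and pay for them only once.

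Several of our tools come from earlier work. Pillars, and the idea of placing them by repeated bisection, are due to Davies and McCarty \cite{mccarty} and Davies \cite{davies}. Lemmas \ref{lem:count} and \ref{lem:heights} are versions of lemmas in \cite{davies}, and we include their proofs. The first step in the proof of Lemma \ref{lem:cells}(b), which splits a set of vertices between the backedge neighbourhoods of two vertices, also appears in \cite{crossing} and \cite{aubian}.

\section{Crossing Tournaments are Quadratically $\vec{\chi}$-bounded}

Throughout this section, fix a non-empty interval system $\cI$ and an ordering $\prec$ of $\cI$. Let $B$ be the corresponding backedge graph of $T_\cI$, and let $\omega=\omega(B)$. Adjacency and cliques always refer to $B$. For $\cX\subseteq\cI$, we write $\omega(\cX)$ for the clique number of $B[\cX]$, with $\omega(\emptyset)=0$. For $V\subseteq(0,1)$, we write $\cX[V]$ for the set of members of $\cX$ contained in $V$. The following is immediate from the definitions.

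\begin{obs}\label{obs:adj}
Let $I,J\in\cI$ with $L(I)<L(J)$. If $I$ and $J$ are disjoint, they are adjacent exactly when $J\prec I$. If they intersect, they are adjacent exactly when $I\prec J$.
\end{obs}

\begin{lemma}\label{lem:triangle}
The cyclic triangles of $T_\cI$ are the triples $I_1,I_2,I_3$ with
\begin{equation}\label{eq:triangle}
L(I_1)<L(I_2)<R(I_1)<L(I_3)<R(I_2).
\end{equation}
In particular, a cyclic triangle contains two disjoint intervals, and its union is connected.
\end{lemma}

\begin{proof}
Let $L(I_1)<L(I_2)<L(I_3)$. If $I_1\rightarrow I_2$, then $I_1\rightarrow I_3$, so the triple is not cyclic. Hence it is cyclic exactly when $I_1\rightarrow I_3\rightarrow I_2\rightarrow I_1$, which is equivalent to \eqref{eq:triangle}.
\end{proof}

\begin{lemma}\label{lem:points}
Let $Q$ be a set of fewer than $2^r$ points. The members of $\cI$ that contain a point of $Q$ can be dicoloured with $r$ colours.
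\end{lemma}

\begin{proof}
We use induction on $r$, the case $Q=\emptyset$ being trivial. Give one colour to all intervals containing a median $q$ of $Q$. Dicolour the intervals to the left of $q$ with $r-1$ other colours, and those to the right of $q$ with the same $r-1$ colours. By Lemma \ref{lem:triangle}, this is a dicolouring.
\end{proof}

We fix the parameters
$$\ell=\lceil2\log_2\omega\rceil+5,\qquad \delta=16\ell(\ell+1),\qquad M(w)=\frac{w^2}{4}+(2\ell+6)w.$$
Note that
\begin{equation}\label{eq:ell}
5\leq\ell\leq2\log_2(8\omega)\leq2\omega+4\qquad\text{and}\qquad 2^\ell\geq32\omega^2.
\end{equation}

\subsection{Reducing to Cells}

A \textbf{division} is a sequence $0=c_0<c_1<\dots<c_{m+1}=1$ containing no endpoint of a member of $\cI$. Its \textbf{walls} are $c_1,\dots,c_m$, and its \textbf{cells} are the open intervals $W_j=(c_j,c_{j+1})$ for $0\leq j\leq m$. An interval $I$ \textbf{starts} in the cell containing $L(I)$ and \textbf{ends} in the cell containing $R(I)$. We write $\rho(I)$ for the index of the latter cell.

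A subset of $\cI$ is \textbf{$w$-split} if, for some integer $b$ with $1\leq b\leq w/2$, it can be partitioned into two possibly empty sets with clique numbers at most $w-b$ and at most $b$.

\begin{lemma}\label{lem:cells}
Let $w\geq2$, and let $\cX\subseteq\cI$ with $\omega(\cX)\leq w$. There is a division with the following properties.
\begin{enumerate}
\item[(a)] If $I,J\in\cX$ and $\rho(J)\geq\rho(I)+2$, then $I\prec J$.
\item[(b)] Each cell $W$ has a subset $Q$ of at most $w+1$ points such that $\cX[V]$ is $w$-split for every component $V$ of $W\setminus Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
List $\cX$ as $I_1,\dots,I_n$ by increasing right endpoint, and set $s_1=1$. As long as $s_j\leq n$, let $P_j$ be the last of $I_1,\dots,I_{s_j}$ under $\prec$, let $e_j$ be the largest index with $I_{e_j}\preceq P_j$, and set $s_{j+1}=e_j+1$. Note that $e_j\geq s_j$. Place the wall $c_j$ just to the left of $R(I_{s_j})$, with no endpoint in between. The members of $\cX$ ending in $W_j$ are then $I_{s_j},\dots,I_{e_j}$ for $j\geq1$, and none ends in $W_0$.

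If $\rho(I_p)=i$ and $\rho(I_q)\geq i+2$, then $p<s_{i+1}$ and $q>e_{i+1}$. Hence $I_p\preceq P_{i+1}\prec I_q$, proving (a).

For (b), the cell $W_0$ contains no member of $\cX$, so let $W=W_j$ with $j\geq1$. Put $I=P_j$ and $J=I_{e_j}$, so that $J\preceq I$. Every $X\in\cX[W]$ satisfies $R(I)<L(X)$ and $R(X)\leq R(J)$. Call $X$ \textbf{low} if $X\prec I$, and \textbf{high} otherwise. By Observation \ref{obs:adj}, every low interval is adjacent to $I$. Suppose that $X$ is high and $L(J)\notin X$. Then $J\prec X$, and either $R(X)<L(J)$ or $X\subseteq J$. In both cases $X$ is adjacent to $J$.

Let $a(x)$ be the clique number of the set of high intervals $X$ with $R(X)\leq x$. This is a non-decreasing, right-continuous step function with at most $w$ jumps. Let $Q$ consist of its jump points, together with $L(J)$ if $L(J)\in W$.

Let $V=(x,y)$ be a component of $W\setminus Q$. Let $\alpha$ and $\beta$ be the clique numbers of the sets of high and of low intervals in $\cX[V]$. Adjacency to $J$ and to $I$ gives $\alpha,\beta\leq w-1$. Since $V$ contains no jump, $\alpha\leq a(x)$. If $X$ is high with $R(X)\leq x$ and $X'\in\cX[V]$ is low, then $R(X)<L(X')$ and $X'\prec X$, so the two are adjacent. Therefore $\alpha+\beta\leq a(x)+\beta\leq w$. It follows that $\cX[V]$ is $w$-split, with $b=\max(1,\min(\alpha,\beta))$.
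\end{proof}

\subsection{Colouring the Long Intervals}

\subsubsection{Linked Sequences}

We need to show that many colours cannot all appear in many places. The next definition isolates the property of Davies' colourings \cite{davies} that makes this possible. Below, $\pi$ is one of the two functions $L$ and $\rho$, the latter with respect to a given division.

\begin{definition}\label{def:linked}
Let $\cY\subseteq\cI$. A sequence $G_1,\dots,G_d$ of subsets of $\cY$ is \textbf{$\pi$-linked in $\cY$} if the following holds. Whenever $i_1<\dots<i_r$ and $I_j\in G_{i_j}$ for $j\in[r]$ satisfy $\pi(I_1)<\dots<\pi(I_r)$, there is a clique of size $r$ in $\cY$ on which $\pi$ takes values in $[\pi(I_1),\pi(I_r)]$.
\end{definition}

A \textbf{range} is a convex subset of $\mathbb{R}$, possibly a single point. A term $G_i$ \textbf{meets} a range $Z$ if $\pi(I)\in Z$ for some $I\in G_i$. To \textbf{restrict} to $Z$, we delete all intervals $I$ with $\pi(I)\notin Z$ from $\cY$ and from the terms, and discard the empty terms. Directly from the definition, a linked sequence stays linked if we restrict to a range, shrink or discard terms, or enlarge $\cY$.

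\begin{lemma}\label{lem:concat}
Let $\mathcal{G}$ and $\mathcal{G}'$ be $\pi$-linked in $\cY$ and $\cY'$, respectively. Suppose that $Y\in\cY$ and $Y'\in\cY'$ are adjacent whenever $\pi(Y)<\pi(Y')$. Then $\mathcal{G}$ followed by $\mathcal{G}'$ is $\pi$-linked in $\cY\cup\cY'$.
\end{lemma}

\begin{proof}
Given $I_1,\dots,I_r$ as in Definition \ref{def:linked}, apply the definition separately to those taken from $\mathcal{G}$ and to those taken from $\mathcal{G}'$. All values of $\pi$ on the first clique are smaller than all values on the second, so their union is a clique.
\end{proof}

\begin{lemma}\label{lem:count}
Let $G_1,\dots,G_d$ be $\pi$-linked in $\cY$, and let $k\geq1$ be an integer with $\omega(\cY)\leq k$.
\begin{enumerate}
\item[(a)] If $t>0$ and each of $n$ disjoint ranges is met by at least $k+t$ terms, then $n\leq kd/t$.
\item[(b)] There is a set $Q\subseteq\pi(\cY)$ with $|Q|\leq d$ such that every range disjoint from $Q$ is met by fewer than $2k$ terms.
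\end{enumerate}
\end{lemma}

\begin{proof}
For (a), number the ranges $Z_1,\dots,Z_n$ from left to right, and consider the pairs $(i,j)$ such that $G_i$ meets $Z_j$. Any $r$ such pairs with the same value of $i-j$ yield a clique of size $r$, so $r\leq k$. Since $i-j$ takes at most $n+d$ values, we obtain $n(k+t)\leq k(n+d)$, as required.

For (b), set $q_0=-\infty$. While $(q_{j-1},\infty)$ is met by at least $2k$ terms, let $q_j$ be least such that $(q_{j-1},q_j]$ is met by at least $2k$ terms. By (a) with $t=k$, this stops after at most $d$ steps. Take $Q=\{q_1,q_2,\dots\}$.
\end{proof}

\subsubsection{Intervals Assigned to One Pillar}

Fix a division. Let $A\subseteq\cI$ be a set of intervals with a common point such that $\omega(A)\leq w$, and such that $I\prec J$ whenever $I,J\in A$ and $\rho(I)<\rho(J)$. Define a strict partial order on $A$ by
$$I\lhd J\quad\text{if}\quad L(I)<L(J)\text{ and }\rho(I)<\rho(J).$$
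By Observation \ref{obs:adj}, every chain is a clique. The \textbf{height} $h(I)$ is the size of a longest chain whose largest element is $I$. The \textbf{height classes} $A^i=\{I\in A:h(I)=i\}$ for $i\in[w]$ partition $A$ into antichains.

\begin{lemma}\label{lem:heights}
The sequence $A^1,\dots,A^w$ is both $L$-linked and $\rho$-linked in $A$.
\end{lemma}

\begin{proof}
Let $\{\pi,\pi'\}=\{L,\rho\}$. Suppose that $h(I)<h(J)$ and $\pi(I)<\pi(J)$. We first find $I^*\lhd J$ with $h(I^*)=h(I)$ and $\pi(I^*)\geq\pi(I)$. There is some $I'\lhd J$ with $h(I')=h(I)$. If $\pi(I')\geq\pi(I)$, take $I^*=I'$. Otherwise, since $I'$ and $I$ are incomparable, $\pi'(I)\leq\pi'(I')<\pi'(J)$. Then $I\lhd J$, and we take $I^*=I$.

Now let $I_1,\dots,I_r$ be strictly increasing in both $h$ and $\pi$. Put $I_r^*=I_r$. For $j=r-1,\dots,1$, apply the previous paragraph to $I_j$ and $I_{j+1}^*$ to obtain $I_j^*\lhd I_{j+1}^*$ with $h(I_j^*)=h(I_j)$ and $\pi(I_j^*)\geq\pi(I_j)$. The resulting chain is the required clique.
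\end{proof}

\subsubsection{Placing Multiple Pillars}

Suppose that the members of $\cY\subseteq\cI$ have been given colours. An \textbf{$r$-cover} of $\cY$ consists of $r$ possibly empty sequences, each $L$-linked in $\cY$, whose terms are monochromatic and together contain all members of $\cY$. Its \textbf{size} is the total number of terms.

Part (b) of the next theorem is what gives the sharp leading constant.

\begin{theorem}\label{thm:pillars}
Fix a division, and let $1\leq w\leq\omega$. Let $\cH\subseteq\cI$ be a set of intervals, each containing a wall, such that $\omega(\cH)\leq w$ and $I\prec J$ whenever $I,J\in\cH$ and $\rho(I)<\rho(J)$. Then $\cH$ can be coloured with at most $M(w)$ colours so that:
\begin{enumerate}
\item[(a)] Any two overlapping intervals of the same colour end in the same cell.
\item[(b)] For each cell, the intervals ending in it use at most $w+\delta+2\ell$ colours.
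\item[(c)] For each cell, the set of intervals starting in it has a $2$-cover of size at most $M(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We turn the walls into \textbf{pillars} one at a time, in an order specified later. At any stage, the \textbf{arches} are the components of $(0,1)$ minus the current pillars. When a pillar $p$ is placed in an arch $K$, we \textbf{assign} to it the set $A_p$ of members of $\cH[K]$ that contain $p$. We then partition $A_p$ into \textbf{groups} of two kinds, called fans and layers, as follows.

Let $A_p^1,\dots,A_p^w$ be the height classes of $A_p$. The \textbf{load} of a cell $W\subseteq K$ to the right of $p$ is the number of earlier layers with a member ending in $W$, plus the number of classes $A_p^i$ with a member ending in $W$. If the load is at least $w+\delta$, then the members of $A_p$ ending in $W$ form a \textbf{fan}. After all fans are removed, what remains of each class $A_p^i$ is a \textbf{layer}. Empty groups are discarded. This rule ensures that, at all times,
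\begin{equation}\label{eq:layers}
\text{for each cell, fewer than $w+\delta$ layers have a member ending in it.}
\end{equation}

For an arch $K$, let $\Out(K)$ be the set of $I\in\cH$ with $L(I)\in K$ and $R(I)\notin K$, and let $\In(K)$ be the set of $I\in\cH$ with $R(I)\in K$ and $L(I)\notin K$. A group \textbf{leaves} $K$ if it intersects $\Out(K)$, and \textbf{enters} $K$ if it intersects $\In(K)$. It \textbf{touches} $K$ if it does either. The members of a group all contain its pillar, which lies outside $K$. So a group cannot both leave and enter $K$, and it touches $K$ exactly when one of its members has an endpoint in $K$.

\begin{claim}\label{claim:linked}
At every stage, each arch $K$ has the following properties.
\begin{enumerate}
\item[(i)] The layers leaving $K$, intersected with $\Out(K)$, can be ordered to form an $L$-linked sequence in $\Out(K)$. The same holds for the fans leaving $K$.
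\item[(ii)] The layers entering $K$, intersected with $\In(K)$, can be ordered to form a $\rho$-linked sequence in $\In(K)$.
\end{enumerate}
Moreover, a pillar placed in an arch entered by $d$ layers creates at most $w(d+w)/\delta$ fans.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{claim:linked}]
Initially there are no groups. Suppose that a new pillar $p$ cuts $K$ into a left arch $K_1$ and a right arch $K_2$. The other arches are unaffected. The sets $\Out(K_2)$ and $\In(K_1)$ are restrictions of $\Out(K)$ and $\In(K)$, so their sequences are inherited from $K$.

We have $\Out(K_1)=A_p\cup\mathcal{O}$, where $\mathcal{O}=\{Y\in\Out(K):L(Y)\in K_1\}$. If $X\in A_p$ and $Y\in\mathcal{O}$, then both contain $p$, and $\rho(X)<\rho(Y)$. Hence $X\prec Y$, and they are adjacent if $L(X)<L(Y)$. The new layers, ordered by height, are $L$-linked in $A_p$ by Lemma \ref{lem:heights}. The new fans, ordered by their cells from left to right, are also $L$-linked in $A_p$, because the intervals $I_1,\dots,I_r$ in Definition \ref{def:linked} themselves form a chain. By Lemma \ref{lem:concat}, we may put each new sequence in front of the corresponding old sequence restricted to $K_1$. This proves (i).

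Similarly, $\In(K_2)=\mathcal{N}\cup A_p$, where $\mathcal{N}=\{Y\in\In(K):R(Y)\in K_2\}$. If $Y\in\mathcal{N}$ and $X\in A_p$, then both contain $p$, and $L(Y)<L(X)$. Hence they are adjacent if $\rho(Y)<\rho(X)$. By Lemmas \ref{lem:concat} and \ref{lem:heights}, the old sequence restricted to the cells of $K_2$, followed by $A_p^1,\dots,A_p^w$, is $\rho$-linked in $\In(K_2)$. Shrinking the height classes to the new layers proves (ii).

Before shrinking, this sequence has at most $d+w$ terms, and the load of a cell $W_j\subseteq K_2$ is the number of terms meeting $\{j\}$. By Lemma \ref{lem:count}(a), at most $w(d+w)/\delta$ cells have load at least $w+\delta$.
\end{claimproof}

We now choose the order of the pillars. Put
$$g=w+\frac{w^2}{8\ell}\qquad\text{and}\qquad D=6w+\ell g,$$
so that $D+\ell g=M(w)$. By \eqref{eq:ell}, we have $2D=w^2/4+(2\ell+12)w<32\omega^2\leq2^\ell$. Call an arch $K$ \textbf{ready} if
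\begin{itemize}
\item at most $D$ groups touch $K$;
\item at most $(\ell+2)w$ layers enter $K$; and
\item for each cell in $K$, at most $\ell$ fans end in that cell.
\end{itemize}
The initial arch $(0,1)$ is ready. If it is a single cell, then $\cH$ is empty and there is nothing to prove.

\begin{claim}\label{claim:round}
Let $K$ be a ready arch containing at least two cells. We can place a non-empty sequence of pillars in $K$ so that the following hold.
\begin{enumerate}
\item[(i)] Whenever a pillar is placed in an arch $K'$, the number of groups touching $K'$ plus the number of new groups is at most $M(w)$.
\item[(ii)] Each resulting arch in $K$ is either ready, or is a single cell that is touched by at most $M(w)$ groups and entered by at most $2\ell$ fans.
\end{enumerate}
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{claim:round}]
Apply Lemma \ref{lem:count}(b), with $k=w$, to each of the three sequences that Claim \ref{claim:linked} provides for $K$. Mark the cells containing the resulting values of $L$, and the cells indexed by the resulting values of $\rho$. Also mark the cell in which each fan entering $K$ ends. This marks at most $D$ cells of $K$. If no cell has been marked, mark an arbitrary one.

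Let $S$ be the set of walls in $K$ that bound a marked cell. Then $1\leq|S|\leq2D<2^\ell$. Place a median of $S$ as a pillar, and continue recursively with the walls of $S$ on each side of it.

Call the groups that existed before these placements \textbf{old}. An old group touching an arch $K'\subseteq K$ also touches $K$, in the same way. Any other group touching $K'$ was created by an \textbf{ancestor} of $K'$, meaning a pillar of $S$ that was placed in an arch containing $K'$. Since we bisect $S$, every arch that arises has at most $\ell$ ancestors, and an arch about to receive a pillar has at most $\ell-1$.

An arch $K'$ about to receive a pillar is therefore entered by at most $(\ell+2)w+(\ell-1)w=(2\ell+1)w$ layers. By Claim \ref{claim:linked}, the pillar creates at most $(2\ell+2)w^2/\delta=w^2/(8\ell)$ fans. So every pillar of $S$ creates at most $g$ groups, and the count in (i) is at most $D+\ell g=M(w)$.

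Now let $K'$ be one of the resulting arches. Its ancestors contribute at most $\ell g$ groups, including at most $\ell w$ layers and at most $\ell$ fans ending in any one cell. If $K'$ is a marked cell, this gives the second outcome of (ii). Otherwise $K'$ contains no marked cell. Then no old fan enters $K'$, and each of the three sequences contributes fewer than $2w$ old groups touching $K'$. Thus at most $6w+\ell g=D$ groups touch $K'$, at most $2w+\ell w$ layers enter it, and at most $\ell$ fans end in each of its cells. Hence $K'$ is ready.
\end{claimproof}

Apply Claim \ref{claim:round} repeatedly until every arch is a cell. Placing a pillar in one arch creates no group touching any other arch, so the process can always continue. At the end, every member of $\cH$ lies in a group, and every cell is touched by at most $M(w)$ groups and entered by at most $2\ell$ fans.

We colour the groups as they are created. When a pillar is placed in $K'$, its groups receive distinct colours that are not used by any group touching $K'$. By Claim \ref{claim:round}(i), a set of $\lfloor M(w)\rfloor$ colours suffices.

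Let $I$ and $J$ overlap and have the same colour. If $I$ was assigned before $J$, then $I$ has an endpoint in the arch that contained $J$ when $J$ was assigned, so their colours would differ. By symmetry, they were assigned to the same pillar, and hence lie in the same group. If this group is a fan, then $\rho(I)=\rho(J)$ by definition. If it is a layer, then $\rho(I)=\rho(J)$ because overlapping intervals with different values of $\rho$ are comparable under $\lhd$. This proves (a). Property (b) follows from \eqref{eq:layers} and the bound of $2\ell$ fans. Finally, the set of intervals starting in a cell $W$ is $\Out(W)$, so (c) follows from Claim \ref{claim:linked}(i).
\end{proof}

\subsection{Main Result}

Define
$$f(w)=\binom{w+1}{2}+21\ell^2(w-1).$$
We prove a stronger statement that allows precoloured intervals. In the induction, $\cY$ consists of long intervals from earlier steps.

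\begin{theorem}\label{thm:extension}
Let $1\leq w\leq k\leq\omega$ be integers. Let $\cX,\cY\subseteq\cI$ be disjoint sets such that $\omega(\cX)\leq w$, $\omega(\cX\cup\cY)\leq k$, and $X\prec Y$ for all $X\in\cX$ and $Y\in\cY$. Suppose that $\cY$ is coloured and has a $4$-cover of size at most $8k$.

Let $C$ be any set of at least $f(w)+8k$ colours. Then $\cX$ has a dicolouring with colours from $C$ in which no $X\in\cX$ contains the left endpoint of a member of $\cY$ of the same colour.
\end{theorem}

\begin{proof}
We use induction on $w$. At most $8k$ colours appear on $\cY$, so at least $f(w)$ colours of $C$ do not. If $w=1$, then $\cX$ induces an acyclic subtournament, and one such colour suffices.

Let $w\geq2$, and take a division for $\cX$ from Lemma \ref{lem:cells}. Call a member of $\cX$ \textbf{long} if it contains at least two walls. For $i\in\{0,1\}$, let $\cH_i$ be the set of long intervals $I$ with $\rho(I)\equiv i\pmod 2$. By Lemma \ref{lem:cells}(a), both sets satisfy the hypotheses of Theorem \ref{thm:pillars}. Since
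$$f(w)\geq\frac{w^2}{2}+10\ell^2w\geq2M(w)+\ell+3,$$
we can choose disjoint sets $C_0,C_1,C_*\subseteq C$ of colours not appearing on $\cY$, with $|C_0|=|C_1|=\lfloor M(w)\rfloor$ and $|C_*|=\ell+3$. Colour $\cH_i$ with colours from $C_i$ as in Theorem \ref{thm:pillars}.

For a subinterval $V$ of a cell, let $\cY_V$ be the set of members of $\cY\cup\cH_0\cup\cH_1$ whose left endpoint is in $V$.

\begin{claim}\label{claim:pieces}
Each cell $W$ has a subset $Q_W$ of fewer than $2^{\ell+1}$ points such that, for every component $V$ of $W\setminus Q_W$, the set $\cX[V]$ is $w$-split and $\cY_V$ has a $4$-cover of size at most $8k$.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{claim:pieces}]
Applying Theorem \ref{thm:pillars}(c) to $\cH_0$ and $\cH_1$ gives a $4$-cover of the long intervals starting in $W$, of size at most $2M(w)$. Restricting the given cover of $\cY$ to $W$ gives a $4$-cover of the members of $\cY$ starting in $W$, of size at most $8k$.

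Suppose that a long interval $X$ and an interval $Y\in\cY$ both start in $W$, with $L(X)<L(Y)$. Then $X$ contains $L(Y)$ and $X\prec Y$, so they are adjacent. Pair the four sequences of the first cover with those of the second, and concatenate each pair in this order. By Lemma \ref{lem:concat}, the result is a $4$-cover of $\cY_W$ of size at most $2M(w)+8k$.

Since $\omega(\cY_W)\leq k$, we may apply Lemma \ref{lem:count}(b) to each of its four sequences. Let $Q_W$ be the union of the four resulting sets and the set from Lemma \ref{lem:cells}(b). By \eqref{eq:ell},
$$|Q_W|\leq2M(w)+8k+w+1\leq47\omega^2<2^{\ell+1}.$$
Let $V$ be a component of $W\setminus Q_W$. Restricting the cover to $V$ leaves fewer than $2k$ terms in each sequence. Moreover, $\cX[V]$ is a subset of a $w$-split set, and so is $w$-split.
\end{claimproof}

The components in Claim \ref{claim:pieces} are called \textbf{pieces}. A member of $\cX$ is \textbf{short} if it is neither long nor contained in a piece. Thus a short interval either contains exactly one wall, or lies in a cell $W$ and contains a point of $Q_W$.

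We dicolour the short intervals with $C_*$. Those containing a wall $c_j$ receive one of two colours, according to the parity of $j$. This creates no monochromatic cyclic triangle by Lemma \ref{lem:triangle}, since short intervals containing different walls of the same parity are disjoint. Those inside a cell are dicoloured by Lemma \ref{lem:points}, using the same $\ell+1$ remaining colours in every cell.

It remains to colour the intervals inside the pieces. For a cell $W$, obtain $C_W$ from $C$ by deleting $C_*$ and all colours of long intervals ending in $W$.

\begin{claim}\label{claim:induct}
For every piece $V$ of a cell $W$, the set $\cX[V]$ has a dicolouring with colours from $C_W$ in which no interval contains the left endpoint of a member of $\cY_V$ of the same colour.
\end{claim}

\begin{claimproof}[Proof of Claim~\ref{claim:induct}]
Partition $\cX[V]$ into $\cX'$ and $\cX''$ with $\omega(\cX')\leq w-b$ and $\omega(\cX'')\leq b$, where $1\leq b\leq w/2$.

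The long intervals ending in $W$ all belong to the same set $\cH_i$. By Theorem \ref{thm:pillars}(b), the number of deleted colours is at most
$$(\ell+3)+(w+\delta+2\ell)=w+16\ell^2+19\ell+3\leq w+21\ell^2-25,$$
where we used $\ell\geq5$. We also have $f(w)=f(w-b)+f(b)+b(w-b)+21\ell^2$. Since $w\geq2b$,
$$b(w-b)-w-8b=(b-1)w-b^2-8b\geq b^2-10b\geq-25.$$
Combining these gives
$$|C_W|\geq\bigl(f(w-b)+8k\bigr)+\bigl(f(b)+8b\bigr).$$

At most $8k$ colours appear on $\cY_V$. So we can choose a set $C''\subseteq C_W$ of $f(b)+8b$ colours that do not. Dicolour $\cX''$ with $C''$ by the inductive hypothesis, with both parameters equal to $b$ and with no precoloured intervals.

We apply the inductive hypothesis again to $\cX'$ and $\cY_V$, with parameters $w-b$ and $k$ and with the colours $C_W\setminus C''$. The required cover is given by Claim \ref{claim:pieces}, and $\cX'\cup\cY_V\subseteq\cX\cup\cY$ has clique number at most $k$. To check the ordering condition, let $X\in\cX'$ and $Y\in\cY_V$. If $Y\in\cY$, then $X\prec Y$ by assumption. Otherwise $Y$ is long and starts in $W$, so $\rho(Y)\geq\rho(X)+2$, and $X\prec Y$ by Lemma \ref{lem:cells}(a).

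The two dicolourings use disjoint sets of colours, and together they prove the claim.
\end{claimproof}

All of $\cX$ is now coloured. Long and short intervals have colours that do not appear on $\cY$. By Claim \ref{claim:induct}, it follows that no $X\in\cX$ contains the left endpoint of a member of $\cY$ of the same colour. The same claim and the definition of $C_W$ show that
\begin{equation}\label{eq:endpoint}
\text{a member of $\cX$ inside a piece contains no endpoint of a long interval of the same colour.}
\end{equation}

Suppose that $I_1,I_2,I_3\in\cX$ have the same colour and satisfy \eqref{eq:triangle}. Only short intervals have colours from $C_*$, and they are dicoloured. Hence none of the three is short.

Assume first that $I_2$ lies in a piece $V$. It contains $R(I_1)$ and $L(I_3)$, so neither $I_1$ nor $I_3$ is long, by \eqref{eq:endpoint}. Then all three lie in $V$, contrary to Claim \ref{claim:induct}.

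So $I_2$ is long. Since $I_1$ contains $L(I_2)$, it is also long, again by \eqref{eq:endpoint}. Long intervals of the same colour belong to the same set $\cH_i$. By Theorem \ref{thm:pillars}(a), the intervals $I_1$ and $I_2$ therefore end in the same cell $W$, and $I_3$ starts in $W$. If $I_3$ is long, then it overlaps $I_2$ and ends in a later cell, contrary to Theorem \ref{thm:pillars}(a). Otherwise $I_3$ lies in a piece of $W$, and its colour belongs to $C_W$. But $C_W$ does not contain the colour of $I_2$. This contradiction shows that we have a dicolouring.
\end{proof}

\begin{upperagain}
Every crossing tournament $T$ with $\vomega(T)=\omega$ satisfies
$$\vchi(T)\leq\binom{\omega+1}{2}+88\,\omega\log_2^2(8\omega).$$
\end{upperagain}

\begin{proof}
Let $T=T_\cI$, and choose $\prec$ so that its backedge graph has clique number $\omega$. Apply Theorem \ref{thm:extension} with $\cX=\cI$, $\cY=\emptyset$, and $w=k=\omega$. This gives
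$$\vchi(T)\leq f(\omega)+8\omega\leq\binom{\omega+1}{2}+22\ell^2\omega,$$
and $\ell\leq2\log_2(8\omega)$ by \eqref{eq:ell}.
\end{proof}

\section{A Matching Lower Bound}

We now prove Theorem \ref{thm:lower}. Fix $\omega\geq2$, and let $c=F(\omega)$, which is finite by Theorem \ref{thm:upper}. Choose an interval system $\cS$ with $\vchi(T_\cS)=c$, together with an ordering whose backedge graph has clique number at most $\omega$. By a \textbf{copy} of an ordered interval system, we mean a scaled and translated copy with the same ordering, placed in an open interval that contains no other endpoints.

Every $c$-dicolouring of a copy of $\cS$ uses all $c$ colours. We combine this with the following consequence of Lemma \ref{lem:triangle}.

\begin{obs}\label{obs:gap}
Suppose that $L(I)<L(J)<R(I)<R(J)$ and that $I$ and $J$ have the same colour in a dicolouring. Then no interval contained in $(R(I),R(J))$ has this colour. In particular, if a copy of $\cS$ lies between the right endpoints of two overlapping intervals, then they have different colours in every $c$-dicolouring.
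\end{obs}

\begin{lemma}\label{lem:step}
We have $F(\omega)\geq F(\omega-1)+\omega$.
\end{lemma}

\begin{proof}
Choose an interval system $\cA$ with $\vchi(T_\cA)=F(\omega-1)$, together with an ordering whose backedge graph has clique number at most $\omega-1$. Let $n=c^\omega+1$. We build an interval system $\cI$ from \textbf{main} intervals $I(s,i,j)$, for $s\in[\omega]$ and $i,j\in[n]$, and from copies of $\cA$ and $\cS$.

From left to right, first place the left endpoints of all main intervals. Sort them by increasing $s$, then by decreasing $i$, and then by increasing $j$. Next place blocks $1,\dots,n$ in this order. Block $i$ consists, for $j=1,\dots,n$ in turn, of the right endpoints of $I(1,i,j),\dots,I(\omega,i,j)$ followed by a copy $\cA_{i,j}$ of $\cA$. It finishes with a copy $\cS_i$ of $\cS$. We say that $I(s,i,j)$ belongs to block $i$.

Define $\prec$ by listing the blocks in order. Within block $i$, list first its main intervals by decreasing left endpoint, and then $\cA_{i,1},\dots,\cA_{i,n},\cS_i$, each in its own ordering. We check that the backedge graph has clique number at most $\omega$, using Observation \ref{obs:adj}.

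There are no edges between different copies. A main interval $I$ and an interval $X$ of a copy are non-adjacent if the conditions $I\prec X$ and $R(I)<L(X)$ are both true or both false. This is the case unless $X$ lies in some $\cA_{i,j}$ and $I$ belongs to block $i$. The main intervals pairwise intersect, so those of one block form an independent set. Hence a clique meeting some $\cS_i$ is contained in it, and a clique meeting some $\cA_{i,j}$ has size at most $(\omega-1)+1$. Finally, for each $s$, the main intervals $I(s,\cdot,\cdot)$ are listed by decreasing left endpoint, so they form an independent set. Thus a clique of main intervals has size at most $\omega$.

By the definition of $c$, the tournament $T_\cI$ has a dicolouring $\phi:\cI\rightarrow[c]$. Put
$$\gamma(i,j)=\bigl(\phi(I(1,i,j)),\dots,\phi(I(\omega,i,j))\bigr)\in[c]^\omega.$$
For each $i$, there are $j_i<j_i'$ with $\gamma(i,j_i)=\gamma(i,j_i')$. By the pigeonhole principle again, there are $i<i'$ for which $\gamma(i,j_i)=\gamma(i',j_{i'})$. Call this common vector $(\gamma_1,\dots,\gamma_\omega)$.

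For $s<s'$, the intervals $I(s,i,j_i)$ and $I(s',i',j_{i'})$ overlap, and $\cS_i$ lies between their right endpoints. By Observation \ref{obs:gap}, the colours $\gamma_1,\dots,\gamma_\omega$ are distinct. For each $s$, the intervals $I(s,i,j_i)$ and $I(s,i,j_i')$ overlap, both have colour $\gamma_s$, and $\cA_{i,j_i}$ lies between their right endpoints. So none of $\gamma_1,\dots,\gamma_\omega$ appears on $\cA_{i,j_i}$, and $F(\omega-1)\leq c-\omega$.
\end{proof}

Since $F(1)=1$, this already gives $F(\omega)\geq\binom{\omega+1}{2}$. To see that equality fails, we compare with circle graphs.

\begin{lemma}\label{lem:circle}
If $G$ is a circle graph with $\omega(G)\leq\omega$, then $F(\omega)\geq\chi(G)$.
\end{lemma}

\begin{proof}
Take an interval system whose overlapping pairs are the edges of $G$, and insert a copy of $\cS$ immediately after each right endpoint. List the original intervals by increasing right endpoint, each followed by its copy of $\cS$. By Observation \ref{obs:adj}, the backedge graph is the disjoint union of $G$ and the backedge graphs of the copies. It has clique number at most $\omega$, so the tournament has a $c$-dicolouring. By Observation \ref{obs:gap}, this restricts to a proper colouring of $G$.
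\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The first inequality is Lemma \ref{lem:step}. Ageev \cite{ageev} constructed a triangle-free circle graph with chromatic number $5$, so $F(2)\geq5=\binom{3}{2}+2$ by Lemma \ref{lem:circle}. The second inequality follows from the first by induction on $\omega$.
\end{proof}

\end{document}
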